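\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Ee}{\mathbb{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{The strict Waring problem for polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a field with more than $k$ elements, of characteristic not dividing $k$,
whose elements are sums of $w$ $k$th powers. We show that every $P\in F[x,y]$ of degree
at least $8k^2(k-1)$ is a sum of at most $4k^2\ln(2k)+(2k+1)w$ powers $Q_i^k$ with
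$\deg Q_i^k<\deg P+k$. This answers a question of Bodin and Car, with the least possible
degrees. In $n$ variables and large degree, $k^n\ln(kw)+O_n(k^n+kw)$ terms are sufficient
and $k^n$ are necessary. Over a finite field with $q\ge(4k+5)^5$ elements we obtain the
optimal order $O_n(k^n)$. If $q$ is large in terms of $k$ and $n$, then $(2+o(1))k^n$ terms
suffice for all polynomials of large degree, and $(1+o(1))k^n$ for almost all of them.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge2$ and a field $F$. A representation
$$P=Q_1^k+\cdots+Q_s^k$$
of $P\in F[x_1,\ldots,x_n]$ is \emph{strict} if $\deg Q_i\le\lceil \deg P/k\rceil$ for all $i$,
that is, if $\deg Q_i^k<\deg P+k$. No smaller bound on the degrees is possible.
We write $G_F(n,k)$ for the least $s$ such that all polynomials of large enough degree have
a strict representation with $s$ terms, and $w=w_F(k)$ for the least $s$ such that all
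elements of $F$ are sums of $s$ $k$th powers. One always has $G_F(n,k)\ge\max(k^n,w)$.
The usual hypothesis for upper bounds is
\begin{equation}\label{eq:H}\tag{H}
|F|>k,\qquad \operatorname{char}F\nmid k,\qquad w<\infty .
\end{equation}

\bigskip

In one variable, Gallardo and Vaserstein \cite{GaVa} obtained $O(k\ln k+kw)$ terms under
\eqref{eq:H}. Over finite fields of large enough size and characteristic, Sawin \cite{Sa}
obtained a bound linear in $k$; see also \cite{HL}.
In two variables, Bodin and Car \cite[Theorem 8]{BC} proved under \eqref{eq:H} that a polynomial
of degree $D\ge2k^4$ has a representation with $\deg Q_i^k\le D+k^3$, in which the number of
terms grows like $\ln D$. They asked whether this number can be made independent of $D$.

Over $\mathbb C$ the problem is solved. Fr\"oberg, Ottaviani and Shapiro \cite{FOS} showed that
$k^n$ terms suffice for a general polynomial, whence $2k^n$ for all polynomials by \cite{BT},
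and Brosch and Shapiro \cite{BS} recently proved that $k^n$ terms always suffice.
These results use that the field is algebraically closed. For other fields of characteristic
zero one can deduce from \cite{FOS} the bound $k^{n+1}w$ (see Section~\ref{sec:cells}).

\bigskip

Our purpose is to approach the lower bound $k^n$ over arbitrary fields.
Section~\ref{sec:cells} contains that lower bound and the classical Vandermonde identity.
In Section~\ref{sec:root} we take many approximate roots simultaneously, along a single
monomial order. In Section~\ref{sec:strict} we deduce strict representations with a number of
terms independent of the degree. This works in any number of variables, and over any commutative
ring for which the unrestricted problem is solvable. In Section~\ref{sec:sums} we estimate
exponential sums over finite fields, and in Section~\ref{sec:finite} we use them to reach the
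optimal order $k^n$.

The following table lists the bounds for a polynomial of large degree $D$ in $n\ge2$ variables,
under \eqref{eq:H}. Constants in $O_n(\cdot)$ depend on $n$ only, and $q=|F|$.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\cline{2-4}\multicolumn{1}{c|}{} & condition & $\deg Q_i^k$ & $s$\\
\hline \cite[Theorem 8]{BC} & $n=2$ & $D+k^3$ & $2k^3\ln(\frac Dk+1)\ln(2k)+7k^4\ln(k)w^2$\\
\hline Corollary \ref{cor:two} & $n=2$ & $D+k-1$ & $4k^2\ln(2k)+(2k+1)w$\\
\hline Proposition \ref{prop:constant} & none & $D+k-1$ & $k^n\ln(kw)+O_n(k^n+kw)$\\
\hline Theorem \ref{th:order} & $(4k+5)^5\le q<\infty$ & $D+k-1$ & $O_n(k^n)$\\
\hline Theorem \ref{th:large} & $q_0(n,k)\le q<\infty$ & $D+k-1$ & $2k^n+O_n(k^{n-1}\ln k)$\\
\hline
\end{tabular}
\end{center}

\medskip

Corollary~\ref{cor:two} improves \cite[Theorem 8]{BC} in the degrees and in the number of terms,
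on a range of $D$ that contains theirs. Theorem~\ref{th:order} is optimal up to a constant
depending on $n$, and Theorem~\ref{th:large} up to a factor $2+o(1)$ as $k\to\infty$. For almost
all polynomials, Theorem~\ref{th:large} gives the optimal constant $1$. We do not know whether the
logarithm can be removed over every field, in particular over $\mathbb Q$ or over small finite fields.

In the numerical example of \cite{BC}, where $n=2$, $k=3$, $D=200$ and $w=1$ (take $F=\Ff_5$),
the bounds compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\cline{2-3}\multicolumn{1}{c|}{} & $\deg Q_i^k$ & $s$\\
\hline \cite[Theorem 8]{BC} & $227$ & $812$\\
\hline Theorem \ref{th:sum} & $201$ & $68$\\
\hline
\end{tabular}
\end{center}

\section{Forms and Vandermonde sums}\label{sec:cells}

We homogenize with a variable $x_0$. For a vector $a$, let $|a|$ be the sum of its coordinates;
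inequalities between vectors are coordinatewise. Let
$\Delta_d=\{a\in\Nn^{n+1}\mid |a|=d\}$, and let $H_d$ be the space of forms of degree $d$ in
$x_0,\ldots,x_n$, with basis $(x^a)_{a\in\Delta_d}$. Throughout,
$$M=\dim H_d=\binom{d+n}{n},\qquad N=\dim H_{kd}=\binom{kd+n}{n}.$$
A \emph{sum of $s$ powers} means $Q_1^k+\cdots+Q_s^k$ with $Q_i\in H_d$. If all elements of
$H_{kd}$ are sums of $s$ powers, then all polynomials $P$ with $\lceil\deg P/k\rceil=d$ have a
strict representation with $s$ terms.

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
For every field $F$ we have $G_F(n,k)\ge\max(k^n,w)$.
\end{proposition}

\begin{proof}
Suppose that $s=G_F(n,k)$ is finite. Evaluation at the origin gives $s\ge w$. For large $d$, the image
of the power sum map $H_d^s\to H_{kd}$ contains the complement of a proper subspace. If $F$ is infinite,
this map is dominant, so $sM\ge N$. If $F$ is finite, counting gives $sM\ge N-1$.
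Finally $N/M\to k^n$ as $d\to\infty$.
\end{proof}

\subsection{Cells}

For $a\in\Delta_d$ we call
$$C(a)=(k-1)a+\Delta_d=\{m\in\Delta_{kd}\mid (k-1)a\le m\}$$
a \emph{cell}. The next identity is classical, see \cite{GaVa} and \cite[Section 3]{BC}.

\begin{lemma}\label{lem:vandermonde}
Assume \eqref{eq:H}. Then $t$ is a sum of $kw$ $k$th powers of polynomials of degree at most $1$ in $F[t]$.
Hence $A^{k-1}B$ is a sum of $kw$ powers for all $A,B\in H_d$. In particular, so is every form
supported in a cell.
\end{lemma}

\begin{proof}
Take distinct $\beta_1,\ldots,\beta_k\in F$ and set $\lambda_i=\prod_{l\ne i}(\beta_i-\beta_l)^{-1}$.
By Lagrange interpolation, $\sum_i\lambda_i\beta_i^j$ equals $0$ for $0\le j\le k-2$ and $1$ for $j=k-1$.
Thus $\sum_i\lambda_i(t+\beta_i)^k=kt+\gamma$ with $\gamma\in F$. Replace $t$ by $(t-\gamma)/k$ and write
each $\lambda_i$ as a sum of $w$ $k$th powers. For the second assertion, put $t=B/A$ and multiply by $A^k$.
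\end{proof}

\begin{remark*}
By \cite{FOS}, the power sum map with $k^n$ terms is dominant in characteristic zero. Its differential
is then onto at some rational point, so that $H_{kd}=\sum_{i\le k^n}A_i^{k-1}H_d$.
This gives the bound $k^{n+1}w$ mentioned in the introduction.
\end{remark*}

\section{Simultaneous approximate roots}\label{sec:root}

In this section the coefficients lie in a commutative ring in which $k$ is invertible.
Approximate roots are used one at a time in \cite{GaVa} and \cite{BC}. We fix all the leading
monomials in advance and solve a single triangular system.

\subsection{A triangular system}

Let $\prec$ be a total order on exponents that is invariant under translation. If $Q$ is $x^a$ plus
lower terms, $b\prec a$, and $u$ is a scalar, then
\begin{equation}\label{eq:step}
(Q+ux^b)^k=Q^k+ku\,x^{(k-1)a+b}+\big(\text{terms with exponents }\prec(k-1)a+b\big).
\end{equation}

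\begin{proposition}\label{prop:root}
Let $a_1,\ldots,a_s$ be exponents and, for each $i$, let $E_i$ be a finite set of exponents $b\prec a_i$.
For every polynomial $P$ there are polynomials $Q_i=x^{a_i}+\sum_{b\in E_i}u_{i,b}x^b$ such that
$P-\sum_iQ_i^k$ has no monomial with exponent in $\Omega=\bigcup_i\big((k-1)a_i+E_i\big)$.
\end{proposition}

\begin{proof}
Start from $Q_i=x^{a_i}$ and go through $\Omega$ in decreasing order. At the exponent $m$, choose $i$ and
$b\in E_i$ with $m=(k-1)a_i+b$. By \eqref{eq:step}, adding a suitable multiple of $x^b$ to $Q_i$ cancels the
coefficient of $x^m$ in $P-\sum Q_i^k$, and changes no coefficient of higher exponent.
\end{proof}

Unless otherwise stated, we now use the reverse lexicographic order: $m\prec m'$ if $m_i>m'_i$ for the
last index $i$ at which $m$ and $m'$ differ. The \emph{window} of $a\in\Delta_d$ is
$$W(a)=\{(k-1)a+b\mid b\in\Delta_d,\ b\prec a\}.$$
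A window costs one power, whereas a cell costs $kw$. So we want to cover most of $\Delta_{kd}$ by few windows.

\subsection{Covering by windows}

\begin{lemma}\label{lem:layer}
Let $j,e\ge1$ be integers, and set $g=\big\lceil\frac{e}{j(k-1)}\big\rceil$ and $T_j(e)=(k-1)(e+(j-1)g)$.
There is a set $\mathcal A\subset\{a\in\Nn^j\mid|a|=e\}$ of at most $\binom{jk-1}{j-1}$ points such that each
$\mu\in\Nn^j$ with $|\mu|\ge T_j(e)$ satisfies $(k-1)a\le\mu$ for some $a\in\mathcal A$.
If $j\ge2$, only $O_j(k^{j-2})$ points of $\mathcal A$ have a coordinate less than $g$.
\end{lemma}

\begin{proof}
Let $r=\lceil e/g\rceil\le j(k-1)$. To each $\nu\in\Nn^{j-1}$ with $|\nu|\le r$ we attach a point $a(\nu)$.
If $|\nu|<r$, it is $(g\nu,\,e-g|\nu|)$. If $|\nu|=r$, it is $(a',0)$ for some $a'\le g\nu$ with $|a'|=e$.
This gives at most $\binom{r+j-1}{j-1}\le\binom{jk-1}{j-1}$ points.

Given $\mu$, set $\nu_i=\lfloor\mu_i/((k-1)g)\rfloor$ for the first $j-1$ coordinates. If $|\nu|\ge r$, take
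$a=a(\nu')$ with $\nu'\le\nu$ and $|\nu'|=r$. Otherwise take $a=a(\nu)$. In this case the first $j-1$ coordinates of
$\mu-(k-1)a$ lie in $[0,(k-1)g)$, and the sum of all $j$ coordinates is at least $(j-1)(k-1)g$.
So the last one is nonnegative too.

If $a(\nu)$ has a coordinate less than $g$, then $\nu$ has a zero coordinate or $|\nu|\ge r-1$.
There are $O_j(k^{j-2})$ such $\nu$.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $h_1,\ldots,h_n$ be integers with $2j^2k(k-1)\le h_j\le kd$. Let $\Gamma\subset\Delta_{kd}$ consist of
$(kd,0,\ldots,0)$ and of the $m$ such that $m_j\ge kd-h_j$ for some $j\ge1$. Then $\Delta_{kd}\setminus\Gamma$
is covered by
$$s\le\sum_{j=1}^n\binom{jk-1}{j-1}\Big\lceil jk\ln\frac{2kd}{h_j}\Big\rceil$$
windows. Consequently every $P\in H_{kd}$ can be written
\begin{equation}\label{eq:decomp}
P=Q_1^k+\cdots+Q_s^k+\gamma x_0^{kd}+\sum_{j=1}^nx_j^{kd-h_j}B_j
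\end{equation}
with $Q_i\in H_d$, $B_j\in H_{h_j}$ and $\gamma$ a scalar.
\end{proposition}

\begin{proof}
Fix $j\ge1$. Set $D_0=kd$ and, as long as $D_i>h_j$, set $e_i=\lceil D_i/k\rceil$ and $D_{i+1}=T_j(e_i)$.
We have
\begin{equation}\label{eq:T}
T_j(e)\le ke-\frac ej+(j-1)(k-1)
\end{equation}
and $ke_i\le D_i+k-1$, hence $D_{i+1}\le(1-\frac1{jk})D_i+j(k-1)$. With $D^*=j^2k(k-1)\le h_j/2$ this reads
$$D_{i+1}-D^*\le\Big(1-\frac1{jk}\Big)(D_i-D^*).$$
So the sequence decreases, $e_i\le d$, and $D_i\le h_j/2+kd\exp(-\frac i{jk})$. Therefore the sequence stops after at
most $\lceil jk\ln(2kd/h_j)\rceil$ steps. For each step $i$ we take the \emph{layer} formed by the windows of the points
$$a=(a',\,d-e_i,\,0,\ldots,0)\in\Delta_d,$$
where $a'$ runs through the set given by Lemma~\ref{lem:layer} for $j$ and $e_i$.

Now let $m\in\Delta_{kd}\setminus\Gamma$, let $j$ be the last index with $m_j\ne0$, and let $\mu=(m_0,\ldots,m_{j-1})$.
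Then $j\ge1$ and $h_j<|\mu|<kd$. So for some step $i$ we have $T_j(e_i)\le|\mu|<D_i\le ke_i$. Choose $a$ in that
layer with $(k-1)a'\le\mu$, and set $b=m-(k-1)a$. The coordinates $b_0,\ldots,b_{j-1}$ are nonnegative with sum less
than $e_i$, those after $b_j$ vanish, and $|b|=d$. Hence $b_j>d-e_i=a_j$. Thus $b\in\Delta_d$ and $b\prec a$,
that is, $m\in W(a)$.

Formula \eqref{eq:decomp} follows from Proposition~\ref{prop:root}.
\end{proof}

\section{Strict sums over an arbitrary field}\label{sec:strict}

\subsection{Explicit bounds}

Set
$$s_n(k)=\sum_{j=1}^n\binom{jk-1}{j-1}\big\lceil jk\ln(2k)\big\rceil=O_n(k^n\ln k).$$

\begin{theorem}\label{th:sum}\leavevmode
\begin{enumerate}
\item Assume \eqref{eq:H}. Every $P\in F[x_1,\ldots,x_n]$ of degree at least $2n^2k^2(k-1)$ has a strict
representation with at most $s_n(k)+(nk+1)w$ terms.
\item Let $R$ be a nonzero commutative ring such that $t=f_1^k+\cdots+f_v^k$ for some $f_i\in R[t]$ of degree at most
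$\delta$. Every $P\in R[x_1,\ldots,x_n]$ of degree at least $2n^2k^2(k-1)\delta$ has a strict representation with
at most $O_n(k^n\ln(k\delta))+(n+1)v$ terms.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d=\lceil\deg P/k\rceil$.

(1) Use \eqref{eq:decomp} with all $h_j=d$. The term $\gamma x_0^{kd}$ is a sum of $w$ powers, and each
$x_j^{(k-1)d}B_j$ is a sum of $kw$ powers by Lemma~\ref{lem:vandermonde}.

(2) Differentiating the identity shows that $k$ is invertible in $R$. Use \eqref{eq:decomp} with all $h_j$ equal to
$h=\lfloor d/\delta\rfloor$, so that $d/h\le2\delta$. Then
$$\gamma x_0^{kd}=\sum_{i=1}^v\big(f_i(\gamma)x_0^d\big)^k,\qquad
x_j^{kd-h}B_j=\sum_{i=1}^v\big(x_j^d\,f_i(B_j/x_j^h)\big)^k,$$
and $x_j^df_i(B_j/x_j^h)\in H_d$ because $\delta h\le d$.
\end{proof}

For $n\ge2$ the existence of an identity as in (2) is necessary: write $x_1+x_2^D$ as a sum of $k$th powers and put
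$x_2=\cdots=x_n=0$. Thus (2) covers every field, however small, for which $G_F(n,k)$ can be finite.

\begin{corollary}\label{cor:two}
Assume \eqref{eq:H}. Every $P\in F[x,y]$ of degree at least $8k^2(k-1)$ has a strict representation with
$$s\le4k^2\ln(2k)+(2k+1)w.$$
\end{corollary}

\begin{proof}
We have $s_2(k)\le4k^2\ln(2k)-k\ln(2k)+2k$, which is at most $4k^2\ln(2k)$ for $k\ge4$.
Also $s_2(2)=21<16\ln4$ and $s_2(3)=61<36\ln6$.
\end{proof}

Note that $8k^2(k-1)\le2k^4$. For degrees $D<8k^2(k-1)$, \cite[Proposition 5]{BC} gives a representation with
$\deg Q_i^k\le D+2(k-1)^2$ and $s\le kw\binom{D+2}2$. So the question of \cite{BC} has a positive answer for all $P$,
with a bound depending only on $k$ and, unavoidably, on $w$.

\subsection{The leading constant}

Windows shaped like simplices overlap. Using boxes instead, we get a better constant for large $k$.

\begin{proposition}\label{prop:constant}
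Under \eqref{eq:H}, $G_F(n,k)\le k^n\ln(kw)+O_n(k^n+kw)$.
\end{proposition}

\begin{proof}
Let $v=kw$ and let $d$ be large in terms of $n,k,w$. Use \eqref{eq:decomp} with $h_j=d$ for $j<n$ and
$h_n=k\lfloor\frac d{2n}\rfloor$, and put $x_n=1$. At the cost of $O_n(k^n+v)$ powers, we are left with a polynomial
$P'$ in $x_0,\ldots,x_{n-1}$ supported in a box $\prod_l[0,ke_l]$, where all $e_l=\lfloor\frac d{2n}\rfloor$.

To shrink the box in the direction $i$, order exponents lexicographically, starting with the $i$th coordinate.
Consider the $(k+1)^{n-1}$ points $a$ with $a_i=e_i+1$ and $a_l\in\{\lfloor\nu e_l/k\rfloor\mid0\le\nu\le k\}$ for
$l\ne i$. When $e_l\ge k^2$, the intervals $(k-1)a_l+[0,e_l]$ cover $[0,ke_l]$. Apply Proposition~\ref{prop:root} to
$P'+\sum_ax^{ka}$, with the set of lower exponents $\prod_l[0,e_l]$ for every $a$. We get
$$P'+\sum_ax^{ka}=\sum_aQ_a^k+P'',\qquad\deg Q_a\le d.$$
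The exponents $m$ of $P'$ and of $Q_a^k-x^{ka}$ satisfy $m_i<k(e_i+1)$ and $m_l\le ke_l$ for $l\ne i$. Those with
$m_i\ge(k-1)(e_i+1)$ have been cancelled. So $P''$ is supported in the box in which $e_i$ is replaced by
$\lceil(1-\frac1k)(e_i+1)\rceil$.

Do this $\lceil\frac kn\ln v\rceil$ times in each direction. The added monomials $x^{ka}$ do not depend on $P$, so we may
subtract them from $P$ at the outset. At the end $k^2\le e_l\le\frac d{2n}v^{-1/n}$ for all $l$.

Let $g=\lfloor\frac d{2n(k-1)}\rfloor$. For $m$ in the final box, let $a_l$ be the largest multiple of $g$ not exceeding
$m_l/k$. Then $|a|\le d$ and $0\le m_l-(k-1)a_l\le d/n$. So the box is covered by $\prod_l(1+e_l/g)=O_n(1+k^n/v)$ cells,
each of which costs $v$ powers. In all we have used
$$(k+1)^{n-1}(k\ln v+n)+O_n(k^n+v)$$
powers. To conclude, note that $k^{n-1}\ln v\le nk^{n-1}v^{1/n}\le n(k^n+v)$.
\end{proof}

\section{Exponential sums}\label{sec:sums}

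From now on $n\ge2$ and $F=\Ff_q$, where $q$ is prime to $k$ and $q\ge(4k+5)^5$. Then $w\le2$, since this holds
as soon as $q>(k-1)^4$ \cite{Sm}. The integer $d$ is large in terms of $n$ and $k$ only.

Fix a nontrivial additive character $\psi$ of $F$. For a linear form $\alpha$ on $H_{kd}$, write
$\alpha_m=\alpha(x^m)$ and
$$S(\alpha)=q^{-M}\sum_{Q\in H_d}\psi\big(\alpha(Q^k)\big).$$
The \emph{critical locus} of a form is the set of common zeros of its partial derivatives over $\overline F$.
For the form $Q\mapsto\alpha(Q^k)$ it is the cone
$$Z_\alpha=\{A\in H_d\otimes\overline F\mid\alpha(A^{k-1}x^b)=0\text{ for all }b\in\Delta_d\}.$$
We set $c(\alpha)=M-\dim Z_\alpha$. We first bound $S(\alpha)$ in terms of $c(\alpha)$, and then count the $\alpha$ with a
given $c(\alpha)$. In one variable this strategy is due to Pugin and Sawin, see \cite{Sa}.

By the degree of an affine variety over $\overline F$ we mean the sum of the degrees of its irreducible components.
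We use three standard facts. Degrees are submultiplicative under intersection (B\'ezout's inequality), and they do not
increase on taking the closure of a linear projection \cite{He}. A variety of degree $\delta$ and dimension $e$ has at
most $\delta q^e$ points with coordinates in $F$.

\subsection{The size of one sum}

We need the following case of a theorem of Katz \cite[Theorem 4]{Ka}. Let $f\in F[y_1,\ldots,y_\ell]$, $\ell\ge2$, have
degree $k$ prime to $q$, and suppose that the critical locus of its part of degree $k$ has dimension at most $\sigma$. Then
\begin{equation}\label{eq:katz}
\Big|\sum_{y\in F^\ell}\psi(f(y))\Big|\le(4k+5)^\ell\,q^{(\ell+\sigma)/2}.
\end{equation}
With $\ell=M$ the constant is too large when $c(\alpha)$ is small, so we first restrict to a subspace.

\begin{proposition}\label{prop:bias}
If $c(\alpha)\ge2$, then $|S(\alpha)|\le q^{-c(\alpha)/30}$.
\end{proposition}

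\begin{proof}
Let $f(Q)=\alpha(Q^k)$, $h=\lfloor c(\alpha)/2\rfloor$ and $\ell=2h$. Let $I$ be the set of pairs $(\phi,y)$, where
$\phi:\overline F^\ell\to H_d\otimes\overline F$ is linear and $y$ is a nonzero critical point of $f\circ\phi$ lying in
the subspace $\overline F^h\times\{0\}$.

Fix $y\ne0$ and complete it to a basis of $\overline F^\ell$. Then $\phi$ is given by the images $z=\phi(y),z_2,\ldots,z_\ell$
of this basis, and $y$ is critical if and only if $f(z)=0$ and $df_z(z_i)=0$ for all $i$. These conditions have codimension
$\ell$ where $z\notin Z_\alpha$, and the condition $z\in Z_\alpha$ has codimension $c(\alpha)\ge\ell$. Hence
$\dim I\le M\ell-\ell+h=M\ell-h$.

Moreover $I$ is open in a variety defined by $\ell$ equations of degree less than $2k$. So at most
$(2k)^{2h}q^{M\ell-h}<q^{M\ell}$ maps $\phi$ defined over $F$ lie in the projection of $I$. Take $\phi$ over $F$ outside
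this projection. The critical locus of $f\circ\phi$ is a cone that meets $\overline F^h\times\{0\}$ only at $0$, so its
dimension is at most $h$.

Now $S(\alpha)$ is the mean of $\psi(f(z+\phi(y)))$ over $z\in H_d$ and $y\in F^\ell$. For fixed $z$, the part of degree $k$ in
$y$ is $f\circ\phi$. By \eqref{eq:katz},
$$|S(\alpha)|\le\big((4k+5)^2q^{-1/2}\big)^h\le q^{-h/10}\le q^{-c(\alpha)/30}.\qedhere$$
\end{proof}

\subsection{The number of large sums}

For $a\in\Delta_d$, let $\Aa_a\subset H_d\otimes\overline F$ be the affine space of the forms
$x^a+\sum_{b\prec a}u_bx^b$. For $b\in\Delta_d$ and $m=(k-1)a+b$, the restriction of $A\mapsto\alpha(A^{k-1}x^b)$ to $\Aa_a$
has the shape
\begin{equation}\label{eq:fab}
f_{a,b}=\alpha_m+\sum_{m'\prec m}\alpha_{m'}\,p_{a,b,m'},
\end{equation}
where the $p_{a,b,m'}$ are polynomials of degree at most $k-1$ that do not depend on $\alpha$.
We say that $a$ is \emph{good} for $\alpha$ if $Z_\alpha\cap\Aa_a$ is nonempty and has codimension at most $c(\alpha)$ in $\Aa_a$.
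The \emph{lowest exponent} of $\alpha\ne0$ is the least $m$ for $\prec$ such that $\alpha_m\ne0$.

\begin{lemma}\label{lem:good}
At most $c(\alpha)$ points of $\Delta_d$ are not good. If $m$ is the lowest exponent of $\alpha$, then
$c(\alpha)\ge\#\{a\in\Delta_d\mid m\in C(a)\}$.
\end{lemma}

\begin{proof}
Let $Z$ be an irreducible component of $Z_\alpha$ of codimension $c(\alpha)$. It is a cone, and $a$ is good whenever $Z$ meets
$\Aa_a$. If more than $c(\alpha)$ points were not good, the span of the corresponding monomials would contain a nonzero element
of $Z$. The highest exponent of that element would be good, a contradiction.

If the lowest exponent is $m=(k-1)a+b$ with $a,b\in\Delta_d$, then $f_{a,b}$ is a nonzero constant by \eqref{eq:fab}.
So $a$ is not good.
\end{proof}

Let $\partial$ be the set of the $m\in\Delta_{kd}$ that have a coordinate less than $d$. To count the $\alpha$ vanishing on
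$\partial$, we use \eqref{eq:fab} to predict most coefficients $\alpha_m$ from the previous ones. This is a nonlinear analogue
of the prediction of syndromes in the decoding method of Feng and Rao \cite{FR}.

\begin{proposition}\label{prop:count}
There is an integer $C_n$, depending only on $n$, such that at most $q^{C_nk^nr}$ linear forms $\alpha\ne0$ satisfy $c(\alpha)=r$ and
$\alpha_m=0$ for all $m\in\partial$. There is none if $r<2$.
\end{proposition}

\begin{proof}
\textbf{Boxes.} Let $g=\lfloor\frac d{2n(k-1)}\rfloor$ and $K=(8nk)^n$, so that $M\le Kg^n$. For
$m\in\Delta_{kd}\setminus\partial$, set $\nu_i=\lfloor m_i/((k-1)g)\rfloor$ and
$$\mathcal B(m)=\{a\in\Zz^{n+1}\mid|a|=d,\ \ g(\nu_i-1)<a_i\le g\nu_i\text{ for }1\le i\le n\}.$$
Let $a\in\mathcal B(m)$ and $b=m-(k-1)a$. Then $|b|=d$ and $0\le b_i\le2(k-1)g\le d/n$ for $i\ge1$, so $b\in\Delta_d$.
As $m\notin\partial$, we have $b\le m$. Hence $a\in\Delta_d$ and $m\in C(a)$.

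Each box $\mathcal B(m)$ has $g^n$ points, and two boxes are equal or disjoint, so there are at most $K$ boxes. Each is attached to at most
$(k-1)^ng^n$ exponents $m$. If $\alpha$ is as in the statement, its lowest exponent is not in $\partial$, and Lemma~\ref{lem:good} gives
$r\ge g^n\ge2$. In particular $M\le Kr$.

\medskip
\textbf{The type of $\alpha$.} In each box that contains a good point, select one such point $a$, and an irreducible component $Y_a$ of
$Z_\alpha\cap\Aa_a$ of codimension at most $r$. Start from $V_a=\Aa_a$ and go through the $b\in\Delta_d$ in increasing order. Whenever $f_{a,b}$
does not vanish identically on $V_a$, replace $V_a$ by an irreducible component of $V_a\cap\{f_{a,b}=0\}$ containing $Y_a$, and call $b$ a \emph{jump}.
There are at most $r$ jumps. Choose a set $J_a\subset\Delta_d$ of $r$ points containing them.

The \emph{type} of $\alpha$ is the family of the selected points $a$ and of the sets $J_a$. The number of types is at most
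$$\left((M+1)\binom Mr\right)^K\le\big(2Kr\,(3K)^r\big)^K\le(6K^2)^{Kr}.$$

\medskip
\textbf{Guessing $\alpha$ from its type.} Fix a type, and consider the following random procedure. Start from $V_a=\Aa_a$ for each selected $a$.
Go through the $m\in\Delta_{kd}$ in increasing order, and do two things at each $m$.
\begin{enumerate}
\item Assign a value to $\alpha_m$. If $m\in\partial$, take $0$. If $m\notin\partial$, the box $\mathcal B(m)$ has a selected point $a$, and
$b=m-(k-1)a\notin J_a$, take the value for which $f_{a,b}$ vanishes on $V_a$; by \eqref{eq:fab} there is at most one, and we abort if there is none in $F$.
In all other cases take a uniformly random element of $F$.
\item For each selected $a$ with $m\in C(a)$, the polynomial $f_{a,b}$ with $b=m-(k-1)a$ is now known. If it does not vanish identically on $V_a$, replace
$V_a$ by an irreducible component $V'$ of $V_a\cap\{f_{a,b}=0\}$, chosen with probability $\deg V'/((k-1)\deg V_a)$. These probabilities have sum at most
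$1$ by B\'ezout's inequality, and we abort with the remaining probability.
\end{enumerate}

Let $\alpha$ have the given type. We bound from below the probability that the procedure reproduces $\alpha$ and its chains of varieties.
By Lemma~\ref{lem:good}, at most $r/g^n$ boxes have no selected point. So at most $k^nr+Kr\le2Kr$ values are drawn at random in (1).
In (2) the degrees telescope along each chain, so each selected point contributes a factor at least $(k-1)^{-r}\ge q^{-r}$.
The probability is therefore at least $q^{-3Kr}$. These events are disjoint for distinct $\alpha$, so at most $q^{3Kr}$ linear forms have the given type.

In all there are at most $(6K^2q^3)^{Kr}$ linear forms. As $q\ge k\ge2$, this is at most $q^{C_nk^nr}$.
\end{proof}

\section{Strict sums over a finite field}\label{sec:finite}

For a random element $X$ of $H_{kd}$, set $\widehat X(\alpha)=\Ee\,\psi(\alpha(X))$. By Fourier inversion,
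\begin{equation}\label{eq:fourier}
\text{if}\quad\sum_{\alpha\ne0}|\widehat X(\alpha)|<1,\quad\text{then $X$ takes every value in $H_{kd}$.}
\end{equation}
All the random summands below are independent.

\subsection{The optimal order}

\begin{theorem}\label{th:order}
Let $n\ge2$, and let $q\ge(4k+5)^5$ be a prime power prime to $k$. Then
$$k^n\le G_{\Ff_q}(n,k)\le C'_nk^n,$$
where $C'_n$ depends only on $n$.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower}.

\medskip
\textbf{The boundary.} Let $g=\lfloor\frac d{2n(k-1)}\rfloor$. For $m\in\partial$, define $\nu\in\Nn^{n+1}$ by $\nu_i=\lfloor m_i/((k-1)g)\rfloor$.
Then $g|\nu|\ge\frac{kd}{k-1}-(n+1)g\ge d$. So there is an $a\in\Delta_d$, depending only on $\nu$, with $a\le g\nu$, and then $m\in C(a)$.
The coordinates of $\nu$ are $O_n(k)$, one of them is $O_n(1)$, and their sum takes at most $n+1$ values. Hence $\partial$ is covered by
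$O_n(k^{n-1})$ cells. By Lemma~\ref{lem:vandermonde}, every form supported in $\partial$ is a sum of $O_n(k^n)$ powers.

\medskip
\textbf{The interior.} Let $s=30(C_nk^n+1)$ and $X=U+Q_1^k+\cdots+Q_s^k$, where $U$ is uniform among the forms supported in $\partial$ and the $Q_i$ are
uniform in $H_d$. Then $\widehat X(\alpha)=S(\alpha)^s$ if $\alpha$ vanishes on $\partial$, and $\widehat X(\alpha)=0$ otherwise.
By Propositions~\ref{prop:bias} and~\ref{prop:count},
$$\sum_{\alpha\ne0}|\widehat X(\alpha)|\le\sum_{r\ge2}q^{C_nk^nr-sr/30}=\sum_{r\ge2}q^{-r}<1.$$
We conclude by \eqref{eq:fourier}.
\end{proof}

\subsection{Sums of $k^n$ powers}

To get a sharp constant, we show that the set $\Sigma\subset H_{kd}$ of sums of $k^n$ powers is large. The use of $k$th roots of unity in the proof goes back to
\cite{FOS}. Over $\mathbb C$, the orbit of a single form and a quadratic weight on exponents are used in \cite{BS}. Here multinomial coefficients may vanish.

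\begin{proposition}\label{prop:dense}
We have $|\Sigma|\ge(q/k)^{N'}$, where $N'=k^n\binom{d-n(n+1)k+n}{n}$. Moreover $N'/N\to1$ as $d\to\infty$.
\end{proposition}

\begin{proof}
The last assertion is clear. Put $x_0=1$, so that exponents lie in $\Nn^n$. Let $Q=\sum_{|b|\le d}u_bx^b$ have indeterminate coefficients, and let
$\Phi_m(u)$ be the coefficient of $x^m$ in $Q^k$. Let $E$ be the set of the $a\in\Nn^n$ with $|a|\le d-nk$ and all $a_i\ge nk$. It has $N'/k^n$ points.

\medskip
\textbf{One residue class.} Fix $\rho\in\{0,\ldots,k-1\}^n$. We claim that the $\Phi_{ka+\rho}$, $a\in E$, have linearly independent differentials.

Order the monomials $\prod_iu_{b_i}$, $b_i\in\Zz^n$, of a given degree by increasing $\sum_i\|b_i\|^2$ (Euclidean norm). Break ties lexicographically, the variables
being ordered by the lexicographic order of $\Zz^n$. This order is compatible with products. Among monomials with a given $\sum_ib_i$, it is invariant under a
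common translation of the $b_i$.

Let $u_{b_1}\cdots u_{b_k}$ be the first monomial of degree $k$ such that $\sum b_i=\rho$ and whose multinomial coefficient $\gamma$ is nonzero in $F$.
Since $u_0^{k-1}u_\rho$ is a candidate, $\|b_i\|\le\|\rho\|\le k\sqrt n$, and so $\|b_i\|_1\le nk$. For $a\in E$, the $a+b_i$ are thus exponents of $Q$, and the
first term of $\Phi_{ka+\rho}$ is $\gamma\prod_iu_{a+b_i}$.

The exponent vectors of these first terms are the coefficient vectors of the Laurent polynomials $z^a\sum_iz^{b_i}$. They are linearly independent over $F$,
because $\sum_iz^{b_i}$ takes the value $k\ne0$ at $(1,\ldots,1)$. Choose a nonzero maximal minor of the matrix that they form. In the corresponding minor of
$\big(u_b\,\partial\Phi_{ka+\rho}/\partial u_b\big)_{a,b}$, the product of the first monomials has a nonzero coefficient. This proves the claim.

\medskip
\textbf{All residue classes.} Let $\pi_\rho$ be the projection on the exponents congruent to $\rho$ modulo $k$. By the claim, $B\mapsto\pi_\rho(Q^{k-1}B)$ has rank at
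least $|E|$ over $\overline F(u)$. Consider the differential of the power sum map at the point $\big(Q(\zeta_1x_1,\ldots,\zeta_nx_n)\big)_\zeta$, where $\zeta$ runs through
the $k^n$ tuples of $k$th roots of unity. Its image contains $(Q^{k-1}B)(\zeta x)$ for all $\zeta$ and $B$, hence all the $\pi_\rho(Q^{k-1}B)$. Its rank is therefore at
least $N'$. By the Jacobian criterion, some $N'$ coordinates of the power sum map are algebraically independent. Let $\Psi:H_d^{k^n}\to F^{N'}$ be the map that they define.

\medskip
\textbf{Counting values.} We use the method of multiplicities. By the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, a nonzero polynomial that vanishes to order at
least $\mu$ at every point of an affine space over $\Ff_q$ has degree at least $\mu q$. Let $e=\lceil\mu q/k\rceil-1$. If a nonzero polynomial $f$ of degree at most $e$ vanished to
order at least $\mu$ on the image of $\Psi$, then $f\circ\Psi\ne0$ would contradict this lemma. Comparing the numbers of coefficients and of linear conditions, we get
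$$\binom{e+N'}{N'}\le|\Sigma|\binom{\mu-1+N'}{N'}.$$
Now let $\mu\to\infty$.
\end{proof}

\subsection{Large finite fields}

\begin{theorem}\label{th:large}
Let $n\ge2$ and $\eta=\frac1{30}(2n^2k^4)^{-n}$. Let $q\ge q_0(n,k)=k^{4/\eta}$ be a prime power prime to $k$. Then
$$G_{\Ff_q}(n,k)\le2k^n+O_n(k^{n-1}\ln k).$$
Moreover, for large $d$, all elements of $H_{kd}$ except a proportion at most $q^{-\eta N}$ are sums of $k^n+O_n(k^{n-1}\ln k)$ powers.
\end{theorem}

For $s<k^n$ the proportion of sums of $s$ powers is at most $q^{sM-N}$, which tends to $0$. So the leading term in the second assertion is optimal.

\begin{proof}
We first build a random sum $X$ of $O_n(k^{n-1}\ln k)$ powers such that
\begin{equation}\label{eq:mix}
|\widehat X(\alpha)|\le q^{-\eta N}\qquad\text{for all }\alpha\ne0.
\end{equation}

\medskip
\textbf{Outer windows.} Call $m\in\Delta_{kd}$ \emph{outer} if one of its coordinates is less than $\frac d{nk}$. Take the covering of Proposition~\ref{prop:cover} with all
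$h_j=d$. Its proof assigns to each $m\notin\Gamma$ an index $j$, a layer and a window $W(a)$. We count the windows assigned to outer exponents.

Those with $j<n$ number at most $s_{n-1}(k)$. If $j=n$ and $m_n<\frac d{nk}$, then $m$ belongs to the first layer by \eqref{eq:T}, and this layer has $O_n(k^{n-1})$ windows.
Suppose that $j=n$ and $m_l<\frac d{nk}$ for some $l<n$. Since $e_i>d/k$ in every layer,
$$a_l\le\frac{m_l}{k-1}<\frac{e_i}{n(k-1)}.$$
By Lemma~\ref{lem:layer}, this leaves $O_n(k^{n-2})$ windows in each of the $O_n(k\ln k)$ layers. So the outer exponents outside $\Gamma$ are covered by the windows of a set
$\mathcal O\subset\Delta_d$ of $O_n(k^{n-1}\ln k)$ points.

Set
$$X=U+\sum_{a\in\mathcal O}Q_a^k+Q^k,$$
where $U$ is uniform among the forms supported in $\Gamma$, $Q_a$ is uniform in $\Aa_a\cap H_d$, and $Q$ is uniform in $H_d$. As in Theorem~\ref{th:sum}, $U$ is a sum of
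$2(nk+1)$ powers.

\medskip
\textbf{Proof of \eqref{eq:mix}.} Let $m$ be the lowest exponent of $\alpha$. If $m\in\Gamma$, then $\widehat U(\alpha)=0$. If $m\notin\Gamma$ is outer, then $m=(k-1)a+b$ with
$a\in\mathcal O$, $b\in\Delta_d$ and $b\prec a$. By \eqref{eq:step}, adding $ux^b$ to $Q_a$ adds $k\alpha_mu$ to $\alpha(X)$. Averaging over $u\in F$ gives $\widehat X(\alpha)=0$.

Suppose that $m$ is not outer, and set $\xi=\frac d{n^2k^3}$. At least $\xi^n$ points $a\in\Zz^{n+1}$ satisfy $|a|=d$ and $|a_i-m_i/k|\le\xi$ for $1\le i\le n$. For each of them and for all
$i\ge0$ we have $|a_i-m_i/k|\le n\xi\le m_i/k^2$, hence $0\le(k-1)a\le m$. By Lemma~\ref{lem:good}, $c(\alpha)\ge\xi^n$. Since $N\le(2kd)^n$, this gives $c(\alpha)\ge30\eta N$, and
Proposition~\ref{prop:bias} yields \eqref{eq:mix}.

\medskip
\textbf{Conclusion.} Let $Y$ and $Y'$ be uniform in $\Sigma$. For large $d$ we have $N-N'\le\eta N/4$. By Parseval's identity and Proposition~\ref{prop:dense},
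$$\sum_\alpha|\widehat Y(\alpha)|^2=\frac{q^N}{|\Sigma|}\le k^Nq^{N-N'}\le q^{\eta N/2}.$$
Hence $\sum_{\alpha\ne0}|\widehat X(\alpha)|\,|\widehat Y(\alpha)|^2<1$, and $X+Y+Y'$ takes every value by \eqref{eq:fourier}. Likewise, the proportion of values missed by $X+Y$ is at most
$$q^{-N}\sum_{P\in H_{kd}}\big(q^N\Pr(X+Y=P)-1\big)^2=\sum_{\alpha\ne0}|\widehat X(\alpha)\widehat Y(\alpha)|^2\le q^{-\eta N}.\qedhere$$
\end{proof}

\begin{remark*}
The required size of $d$ does not depend on $q$. So the bound $2k^n+O_n(k^{n-1}\ln k)$ also holds over every infinite algebraic extension of $\Ff_p$, for $p\nmid k$.
\end{remark*}

\medskip

\textbf{Question.} Does $G_F(n,k)=O_n(k^n+w)$ hold for every field satisfying \eqref{eq:H}? When $w=O(k^{n-1})$, Theorem~\ref{th:sum} falls short of this by a factor $\ln k$.

\end{document}
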